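% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\topmatter
\title Generic and nongeneric character sheaves on groups over $\bold k[\epsilon]/(\epsilon^r)$\endtitle
\endtopmatter
\document
\define\kk{\bold k}
\define\bbq{\bar{\bold Q}_l}
\define\ce{\Cal E}
\define\cl{\Cal L}
\define\cn{\Cal N}
\define\cj{\Cal J}
\define\fp{\frak p}
\define\ind{\operatorname{ind}}
\define\Ind{\operatorname{Ind}}
\define\End{\operatorname{End}}
\define\Hom{\operatorname{Hom}}

\head Introduction\endhead

\subhead 0.1\endsubhead
We work over $\kk=\bar{\bold F}_p$, with $\bbq$-sheaves, $l\ne p$. Take a connected reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subset B$, with Lie algebra $\frak t$ and Weyl group $W$. The points of $G,B,T$ in $\kk[\epsilon]/(\epsilon^r)$ form algebraic groups $G_r,B_r,T_r$. Consider the variety
$$\{(xB_r,g)\in G_r/B_r\times G_r;\ x^{-1}gx\in B_r\}.$$
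Let $\pi$ send $(xB_r,g)$ to $g$ and let $h$ send it to the image of $x^{-1}gx$ in $T_r$. A multiplicative local system $\ce$ on $T_r$ (see 1.1) gives a complex $L=\pi_!h^*\ce$ on $G_r$, whose trace functions are characters induced from $B_r(\bold F_q)$. For $r=1$ the map $\pi$ is proper and small, so that $L[\dim G]$ is an intersection cohomology complex \cite{L1}.

Suppose now that $r\ge2$. On $\ker(T_r\to T_{r-1})=\frak t$, the local system $\ce$ is the Artin-Schreier local system of a linear form $f$. Lusztig conjectured that $L[\dim G_r]$ is an intersection cohomology complex when $f$ is sufficiently general (\cite{L2, 8(a)}, \cite{L3, 0.2}). Under restrictions on $p$ which include $p\ge r$, he showed that it is then a simple perverse sheaf if $r=2,4$, and he obtained a partial result for $r=3$ \cite{L3, Theorem 4.7}. Kim \cite{Ki} extended one step of that proof to all $r$.

Bezrukavnikov and Chan \cite{BC} proved that $L[\dim G_r]$ is simple perverse for every $r\ge2$, and likewise for quotients of parahoric subgroups, under two conditions:

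(i) $f(h_\alpha)\ne0$ for each root $\alpha$, where $h_\alpha=d\alpha^\vee(1)$;

(ii) the stabilizer of $f$ in $W$ is trivial.

\noindent Condition (ii) may exclude every $f$. This happens when $p=2$ and $-1\in W$, for example for $SL_2$, $Sp_{2n}$ and $E_8$. For nongeneric $\ce$ and $p\nmid|W|$, an intersection cohomology complex attached to $\ce$ is constructed in \cite{BC} by iterated induction. Ivanov, Nie and Yu \cite{INY} obtain it by a single induction from a subgroup, again with restrictions on $p$. Both constructions start from a Howe factorization of $\ce$.

\subhead 0.2\endsubhead
Here we make no assumption on $p$ or on $\ce$. Let $W_\ce$ be the stabilizer of $\ce$ in $W$. We prove, for all $r\ge2$:

(a) {\it $L[\dim G_r]$ is an intersection cohomology complex if and only if \rom{0.1(i)} holds. Its endomorphism algebra is then $\bbq[W_\ce]$. If \rom{0.1(i)} fails, $L$ is not a direct sum of shifted simple perverse sheaves. Thus $L[\dim G_r]$ is simple perverse if and only if \rom{0.1(i)} holds and $W_\ce=1$.}

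This decides Lusztig's conjecture in every characteristic. It is true unless some coroot is divisible by $p$ in the cocharacter lattice. In that case, which forces $p=2$ and occurs for $PGL_2$, it is false for every $r\ge2$.

We deduce (a) from a result (Theorem 3.5) on an arbitrary connected affine algebraic group $\Gamma$.

(b) {\it Let $\ce$ be any multiplicative local system on a Cartan subgroup $C$ of $\Gamma$. Let $J\supset C$ be a connected solvable subgroup to which $\ce$ extends multiplicatively. The complex induced from $J$ to $\Gamma$ is an intersection cohomology complex if and only if $\dim J$ is as large as possible, and it is then independent of $J$.}

For $\Gamma=G_r$ we compute this largest dimension. It is $\dim B_r+\sum_{\alpha>0}(r-c_\alpha)$, where $c_\alpha\in[1,r]$ is the conductor of $\ce$ along $\alpha^\vee$. This gives (a). It also realizes the intersection cohomology complex as an induced complex for all $\ce$ and all $p$. The computation covers parahoric subgroups and mixed characteristic (Theorem 4.3). We do not determine when a nonsemisimple $L[\dim G_r]$ is perverse.

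Lusztig also proposed, in \cite{L3, 1.5}, a description of the support of a Fourier-Deligne transform of $L$ and, for even $r$, of the transform itself. He proved it for $r\le4$. In Section 5 we show that it fails for $GL_2$ and every $r\ge5$.

For solvable $\Gamma$, our proof of (b) follows Kirillov's inductive treatment of polarizations, with one Fourier-Deligne transform at each step. Geometric forms of that induction are due to Boyarchenko, Drinfeld and Deshpande \cite{Bo}, \cite{BD}, \cite{De}, and Section 2 is close to their theory of admissible pairs. The idea of using the Fourier-Deligne transform to study $L$ comes from \cite{L3}. To pass from a Borel subgroup to $\Gamma$ we bound an intertwining number of finite groups. For $GL_n$ over a finite ring, a formula of this kind is due to Crisp, Meir and Onn \cite{CMO}. The numbers $c_\alpha$ are those used by Roche \cite{Ro} to construct principal series types.

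\subhead 0.3. Notation\endsubhead
Varieties are replaced by their perfections, which does not affect \'etale sheaves. A group is the perfection of a smooth affine algebraic group over $\kk$; Lie algebras refer to a chosen smooth model. Subgroups are closed. The unipotent radical of a connected group $H$ is $H_u$. We use the fact that a torsor under a connected unipotent group over an affine variety has a section.

Local systems of rank $1$ are assumed to have finite order. The Artin-Schreier local system of a function $F$, for a fixed nontrivial character of $\bold F_p$, is $\cl_F$. It is nontrivial if $F$ is a polynomial of degree prime to $p$. Intersection cohomology complexes are normalized to be perverse. A complex is {\it semisimple} if it is a direct sum of shifted simple perverse sheaves.

Besides the theory of weights \cite{BBD, Section 5} we need two results.

(a) {\it The Fourier-Deligne transform along a vector bundle is an equivalence which takes simple perverse sheaves to simple perverse sheaves} \cite{La, 1.2.2, 1.3.2}.

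Identify $\bbq$ with $\bold C$. For a complex $P$ on a variety $X$ over $\bold F_q$, let $\|P\|_n^2$ be the sum over $X(\bold F_{q^n})$ of the squared absolute values of its trace function.

(b) {\it If $P$ is perverse and pure of weight $0$, then $\limsup_n\|P\|_n^2=\dim\End(P)$, the endomorphisms being taken over $\kk$} \cite{Ka, Theorem 1.7.2}.

\head 1. The complexes $K_J^H$\endhead

\subhead 1.1\endsubhead
A rank $1$ local system $\cn$ on a connected group $H$ is {\it multiplicative} if its inverse image under multiplication is isomorphic to $\cn\boxtimes\cn$. We recall some standard properties (see \cite{Bo}). The connected cyclic covering defined by $\cn$ is a central extension of $H$. Hence $\cn$ is equivariant for conjugation. If $\cn$ is trivial on a connected normal subgroup $H_1$, it comes from a unique multiplicative local system on $H/H_1$. On the additive group with coordinate $s$, the multiplicative local systems are the $\cl_{cs}$, $c\in\kk$.

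Let $X,Y$ be smooth irreducible varieties and let $\Cal M$ be a rank $1$ local system on $X\times Y$, trivial on $\{x_0\}\times Y$ for some $x_0$.

(a) {\it If $\Cal M$ is trivial on each $X\times\{y\}$, it is trivial.}

Indeed, descend $\Cal M$ to a finite field so that it is arithmetically trivial on $\{x_0\}\times Y$. All its Frobenius traces are then $1$, and Chebotarev's theorem applies.

(b) {\it Let $X=\kk$, $x_0=0$, and let $Y$ be affine. If $\Cal M$ is multiplicative on each $\kk\times\{y\}$, then $\Cal M\cong\cl_{s\beta(y)}$ for a morphism $\beta:Y\to\kk$.}

By (a), $\Cal M^{\otimes p}$ is trivial, so that $\Cal M=\cl_F$ with $F\in\Cal O(Y)[s]$. As $\Cal O(Y)$ is perfect, we can take $F=a_0+\sum_{p\nmid i}a_is^i$. The hypotheses say that $a_i=0$ for $i>1$ and that $\cl_{a_0}$ is trivial. This gives (b).

\subhead 1.2\endsubhead
In Sections 1--3 we fix a connected group $\Gamma$, a maximal torus $S$, its centralizer $C=S\times C_u$, and a multiplicative local system $\ce$ on $C$. Let $W=N_\Gamma(S)/C$ and let $W_\ce$ be the stabilizer of $\ce$ in $W$.

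Choose a cocharacter $\lambda$ of $S$ whose centralizer is $C$. Let $A$ be a connected solvable subgroup normalized by $S$. Let $A^0=A\cap C$, and let $A^\pm$ consist of the elements contracted to $1$ by conjugation by $\lambda(t)^{\pm1}$ as $t\to0$. These three groups are connected, and multiplication
$$A^-\times A^0\times A^+\to A$$
is an isomorphism of varieties \cite{CGP, 2.1.8, 2.1.12}. The same holds with $A^-,A^+$ interchanged. The projection $d:A\to A^0$ is compatible with inclusions of such subgroups. Set $\ce_A=d^*\ce$. We call $A$ {\it subordinate} if $\ce_A$ is multiplicative. Connected $S$-stable subgroups of a subordinate group are subordinate.

(a) {\it If $A\supset C$ and $\cn$ is a multiplicative local system on $A$ extending $\ce$, then $\cn\cong\ce_A$.}

Consider the inverse image of $\cn$ under the contraction $\kk\times A^\pm\to A^\pm$. By equivariance it is $\bbq\boxtimes\cn$ over $\kk^*\times A^\pm$, hence everywhere. Restricting to $t=0$ shows that $\cn$ is trivial on $A^\pm$. Now (a) follows from multiplicativity.

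For a connected subgroup $H\supset C$, let $\cj(H)$ be the set of subordinate $J$ with $C\subset J\subset H$. By (a), these are the connected solvable subgroups between $C$ and $H$ to which $\ce$ extends multiplicatively. Neither $\cj(H)$ nor the $\ce_J$ depend on $\lambda$. Let $\mu(H)$ be the largest dimension of a member of $\cj(H)$, and let $\cj_{\max}(H)$ be the set of members of that dimension.

\subhead 1.3\endsubhead
Let $H\supset C$ be connected and solvable. The groups $CH^+$ and $CH^-$ are subordinate, since $d$ is a homomorphism on each of them.

Any subgroup $Q$ between $C$ and $H$ is connected, because $Q=Q^\circ N_Q(S)$ and $N_H(S)=C$. If $A\subset H$ is connected and $S$-stable, then $A\cap Q=(A^-\cap Q^-)A^0(A^+\cap Q^+)$ is connected too.

(a) {\it Let $Q\in\cj(H)$ and let $A\subset H$ be subordinate. If $Q$ normalizes $A$ and preserves the isomorphism class of $\ce_A$, then $AQ\in\cj(H)$.}

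By 1.1(a), the inverse image of $\ce_A$ under the action $Q\times A\to A$ is $\bbq\boxtimes\ce_A$. Hence $\ce_A\boxtimes\ce_Q$ is multiplicative on $A\rtimes Q$. It is trivial on the connected kernel $\{(a^{-1},a);a\in A\cap Q\}$ of $A\rtimes Q\to AQ$. It therefore descends to a multiplicative local system on $AQ$ which extends $\ce$.

\subhead 1.4\endsubhead
Let $E\subset H$ be connected groups and let $M$ be a perverse sheaf on $E$, equivariant for conjugation. Let $\tilde M$ be the perverse sheaf on $H\times^EE$ whose inverse image on $H\times E$ is $\bbq\boxtimes M[\dim H/E]$. Define
$$\ind_E^HM=\pi_!\tilde M,\qquad\pi:H\times^EE\to H,\quad(x,g)\mapsto xgx^{-1}.$$
For $J\in\cj(H)$ we set
$$K_J^H=\ind_J^H(\ce_J[\dim J])=\pi_!\tilde\ce_J[\dim H],$$
where $\tilde\ce_J$ is a rank $1$ local system on $H\times^JJ=\{(xJ,g);x^{-1}gx\in J\}$. If $J\subset E\subset H$ and $K_J^E$ is perverse, base change gives $K_J^H=\ind_E^HK_J^E$.

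\subhead 1.5\endsubhead
Let $S_0$ be the dense open set of all $s\in S$ which have trivial stabilizer in $W$ and no nonzero fixed vector in $\operatorname{Lie}\Gamma/\operatorname{Lie}C$. The centralizer of such an $s$ is $C$. Put $C_0=S_0C_u$.

The conjugation map $\kappa:\Gamma\times^CC_0\to\Gamma$ has invertible differential. By the Jordan decomposition, its nonempty fibres are free $W$-orbits. Thus it is a Galois covering, with group $W$, of an open set $\Gamma_0$. Let $\Cal F=\kappa_*\tilde\ce_C$, a semisimple local system on $\Gamma_0$. We write $IC_\Gamma(\ce)$ for the intersection cohomology complex of $\Gamma$ with coefficients in $\Cal F$.

(a) {\it For any $J\in\cj(\Gamma)$, the map $\pi$ is finite over $\Gamma_0$ and $K_J^\Gamma|_{\Gamma_0}\cong\Cal F[\dim\Gamma]$.}

The map $J\times^CC_0\to J\cap\Gamma_0$ is \'etale and injective by the argument above, since $N_J(S)=C$. It is also surjective. Indeed, the semisimple part of $g\in J\cap\Gamma_0$ is $J$-conjugate to an element of $S$; this element is $W$-conjugate to an element of $S_0$, so it lies in $S_0$. Hence $\pi^{-1}(\Gamma_0)=\Gamma\times^CC_0$, and $\tilde\ce_J$ restricts to $\tilde\ce_C$ there.

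(b) {\it $\End(IC_\Gamma(\ce))\cong\bbq[W_\ce]$.}

This algebra is $\End(\Cal F)=\bigoplus_{w\in W}\Hom(w^*\tilde\ce_C,\tilde\ce_C)$. The homomorphisms can be computed on all of $\Gamma\times^CC$. The summand of $w$ is a line if $w\in W_\ce$, and is zero otherwise. Now $\tilde\ce_C$ is constant on the connected $W$-stable subvariety $\Gamma\times^C\{1\}$. The isomorphisms which are the identity on this subvariety form a basis that multiplies like $W_\ce$.

\head 2. The solvable case\endhead

\subhead 2.1\endsubhead
Let $H'\subset H$ be connected groups and let $v:\kk\to H$ induce an isomorphism $\kk\to H/H'$. Let $M$ be an equivariant simple perverse sheaf on $H'$, extended by zero to $H$. Suppose given a connected subgroup $Z\subset H'$, a multiplicative local system $\cn$ on $Z$ and a morphism $u:\kk\to Z$ such that:

(1) the inverse image of $M$ under multiplication $H\times Z\to H$ is $M\boxtimes\cn$;

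(2) the map $(s,t)\mapsto v(t)^{-1}u(s)v(t)$ has values in $Z$, and the inverse image of $\cn$ under it is $u^*\cn\otimes\cl_{\pm st}$.

\noindent We claim:

(a) {\it $\ind_{H'}^HM$ is a simple perverse sheaf.}

Define $c,a:H\times\kk\to H$ by $c(g,t)=v(t)^{-1}gv(t)$ and $a(g,s)=gu(s)$. Each differs from the first projection by an automorphism. Hence $M'=c^*M[1]$ is simple perverse. The complex $\ind_{H'}^HM$ is the direct image with compact support of $M'$ under the first projection. We have
$$c(gu(s),t)=c(g,t)\cdot v(t)^{-1}u(s)v(t).$$
By (1), (2) and base change, $a^*(\ind_{H'}^HM)[1]$ is the tensor product of $u^*\cn$ with a Fourier-Deligne transform of $M'$. It is simple perverse by 0.3(a), and (a) follows.

\subhead 2.2\endsubhead
Let $H\supset C$ be a connected solvable subgroup which is not subordinate. We construct a subgroup $H'$ of codimension $1$.

There is a chain of connected normal subgroups of $H$, going from $1$ to $H_u$, with successive quotients $\kk$ \cite{B, 10.6}. The group $H$ acts on each quotient by scalars, and $H_u$ acts trivially. Call a member $A$ of the chain good if it is subordinate and $\ce_A$ is $H$-invariant. The member $1$ is good, while $H_u$ is not, by 1.3(a). Choose consecutive members $A\subset A'$ such that $A$ is good and $A'$ is not.

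By dimension, either $(A')^-=A^-$ or $(A')^+=A^+$. So $A'C$ lies in $ACH^+$ or in $ACH^-$, and it is subordinate by 1.3(a). Let $H'$ be the stabilizer of $\ce_{A'}$ in $H$. We have $A'C\subset H'\ne H$.

For $x\in H_u$ let $\cn_x$ be the inverse image of $\ce_{A'}$ under $a\mapsto x^{-1}ax$, tensored with $\ce_{A'}^{-1}$. It is multiplicative and trivial on $A$, so it comes from $A'/A=\kk$. Choose a section $u:\kk\to A'$ with $u(0)=1$, and put
$$\gamma(s,x)=u(s)^{-1}x^{-1}u(s)x\in A.$$
The restriction of $\gamma^*\ce_A$ to $\kk\times\{x\}$ is $u^*\cn_x$. By 1.1(b), there is a morphism $\beta:H_u\to\kk$ such that
$$\gamma^*\ce_A\cong\cl_{s\beta(x)}.\tag a$$
Since $H_u$ acts trivially on $A'/A$, the map $\beta$ is a homomorphism. We have $H'=S\ker\beta$. Thus $H'$ is closed, hence connected by 1.3, and $\beta$ identifies $H/H'$ with $\kk$.

\subhead 2.3\endsubhead
We prove the following statement by induction on $\dim H$.

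(a) {\it If $H\supset C$ is connected solvable and $J\in\cj_{\max}(H)$, then $K_J^H$ is a simple perverse sheaf. Hence $K_J^H\cong IC_H(\ce)$.}

The second assertion follows from the first and 1.5(a). If $H$ is subordinate, then $J=H$ and (a) is clear. Otherwise we use the notation of 2.2. By 1.3(a) and maximality, $A\subset J$.

{\it Case 1: $J\subset H'$.} The same argument gives $A'\subset J$. By induction, $M=K_J^{H'}$ is simple perverse. The group $A'$ acts on $H'\times^JJ$ by $(xJ,g)\mapsto(xJ,ga)$. Since $\ce_{A'}$ is $H'$-invariant, 1.1(a) shows that the inverse image of $\tilde\ce_J$ under this action is $\tilde\ce_J\boxtimes\ce_{A'}$. So 2.1(1) holds with $Z=A'$ and $\cn=\ce_{A'}$.

Let $v:\kk\to H_u$ be a section of $\beta$. We have
$$v(t)^{-1}u(s)v(t)=u(s)\gamma(s,v(t)),\tag b$$
so that 2.1(2) follows from 2.2(a). Hence $K_J^H=\ind_{H'}^HM$ is simple perverse.

{\it Case 2: $J\not\subset H'$.} Then $A'\not\subset J$, since $\ce_J$ is $J$-invariant. The connected group $A'\cap J$ is therefore equal to $A$. Set
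$$E=A'J,\qquad J'=E\cap H'=A'(J\cap H').$$
Both $J$ and $J'$ have codimension $1$ in $E$, and $J'$ is subordinate by 1.3(a). Thus $J'\in\cj_{\max}(H)$, and Case 1 applies to $J'$.

The homomorphism $\beta:J_u\to\kk$ is surjective with connected kernel, so it has a section $v$. The maps $v$ and $u$ induce isomorphisms $\kk\to E/J'$ and $\kk\to E/J$ respectively. By (b) and 2.2(a) we can apply 2.1 to $J'\subset E$, with $Z=J'$. The identity
$$u(s)^{-1}v(t)u(s)=v(t)\gamma(s,v(t))^{-1}$$
lets us apply it also to $J\subset E$, with $Z=J$ and with $u,v$ interchanged. So $K_{J'}^E$ and $K_J^E$ are both simple perverse. By 1.5(a) they are isomorphic. Inducing to $H$ we get $K_J^H\cong K_{J'}^H$, which completes the proof of (a).

\subhead 2.4\endsubhead
For a subtorus $S'\subset S$ we indicate centralizers of $S'$ by a superscript. The next statement will be used to compute $\mu$.

(a) {\it If $H\supset C$ is connected solvable, there is $J\in\cj(H)$ such that $\dim J^{S'}=\mu(H^{S'})$ for all subtori $S'\subset S$.}

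Repeating the passage from $H$ to $H'$ in 2.2 leads to a subordinate group $J$. It therefore suffices to prove that $\mu(H^{S'})=\mu((H')^{S'})$.

Let $Q\in\cj(H^{S'})$ with $Q\not\subset H'$. Choose $x\in Q_u$ with $\beta(x)\ne0$. As $S'$ commutes with $x$, it preserves the nontrivial local system $\cn_x$ on $A'/A$. Hence $S'$ acts trivially on $A'/A$. So the connected group $A''=(A')^{S'}$ maps onto $A'/A$, with connected kernel $A^{S'}$, and $\cn_x$ is nontrivial on $A''$. Since $x$ preserves $\ce_Q$, we deduce that $A''\not\subset Q$.

The subgroup $A''(Q\cap H')$ of $(H')^{S'}$ thus has dimension at least $\dim Q$. It is subordinate by 1.3(a). This establishes (a).

\head 3. The general case\endhead

\subhead 3.1\endsubhead
In 3.1--3.3, $I$ is a Borel subgroup of $\Gamma$ containing $C$, and $J\in\cj_{\max}(I)$. We take $\lambda$ positive on the roots of $I/\Gamma_u$.

Choose $q$ so that $\Gamma,S,I,J,\lambda,\ce_J$ and representatives of $W$ are defined over $\bold F_q$. Let Frobenius act trivially on the stalk of $\ce_J$ at $1$. Write $H(n)=H(\bold F_{q^n})$. The trace function of $\ce$ is a character $\theta$ of $C(n)$, and that of $\ce_J$ is the character $\theta\circ d$ of $J(n)$. For $H=I$ or $H=\Gamma$, the trace function of $K_J^H$ is, up to sign, the character of
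$$\rho_H=\Ind_{J(n)}^{H(n)}(\theta\circ d).$$

By 2.3(a), $K_J^I$ is pure of weight $\dim I$. As $\Gamma/I$ is projective, $K_J^\Gamma=\ind_I^\Gamma K_J^I$ is pure of weight $\dim\Gamma$. We twist both complexes so that they have weight $0$. Then
$$\|K_J^H\|_n^2=q^{-n\dim H}|H(n)|\dim\End(\rho_H)=(1+o(1))\dim\End(\rho_H).\tag a$$
Taking $H=I$ and using 0.3(b), we find that $\rho_I$ is irreducible for large $n$.

\subhead 3.2\endsubhead
We claim:

(a) {\it $\dim\End(\rho_\Gamma)\le|W_\ce|$ for large $n$.}

For $w\in W$ let $I'={}^wI$ and $D=I\cap I'$. The group $D$ is connected, by 1.3. By the Bruhat decomposition and Mackey's formula, it suffices to show that $\Hom_{D(n)}(\rho_I,{}^w\rho_I)$ has dimension at most $1$, and is zero if $w\notin W_\ce$. In the rest of this subsection we omit $(n)$ from the notation.

The characters $\theta\circ d$ of $J$ and of $CI^+$ agree on the intersection of these groups. Hence the irreducible representation $\rho_I$ occurs in $\Ind_{CI^+}^I(\theta\circ d)$. Similarly, using 1.2(a) for ${}^wJ$ and ${}^w\ce$, we see that ${}^w\rho_I$ occurs in $\Ind_{C(I')^-}^{I'}({}^w\theta\circ d)$.

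Our choice of $\lambda$ gives $I^-\subset\Gamma_u\subset D$ and $(I')^+\subset D$. Therefore $I=DI^+$ and $I'=D(I')^-$. These equalities hold on rational points, by the product decompositions in 1.2. On restriction to $D$, the two induced representations thus become
$$\Ind_{CD^+}^D(\theta\circ d),\qquad\Ind_{CD^-}^D({}^w\theta\circ d).$$
Now $D=D^-CD^+$ is a single double coset and $CD^+\cap CD^-=C$. So the space of intertwiners has dimension $1$ if $\theta={}^w\theta$, and dimension $0$ otherwise.

If $w\notin W_\ce$, the sum of $\theta^{-1}\cdot{}^w\theta$ over $C(\bold F_{q^n})$ is $O(q^{n(\dim C-1/2)})$, as the corresponding local system is nontrivial. Hence $\theta\ne{}^w\theta$ for large $n$, and (a) follows.

\subhead 3.3\endsubhead
We can now prove:

(a) {\it $K_J^\Gamma\cong IC_\Gamma(\ce)$.}

Let $P_i={}^pH^i(K_J^\Gamma)$, which is pure of weight $i$. Let $m$ be the largest $i$ with $P_i\ne0$. By 0.3(b), $\|P_i\|_n^2=O(q^{ni})$ for all $i$, and
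$$\limsup_nq^{-nm}\|K_J^\Gamma\|_n^2=\dim\End(P_m)>0.$$
But $\|K_J^\Gamma\|_n$ is bounded, by 3.1(a) and 3.2(a). So $m\le0$.

The same argument applies to $\ce^{-1}$, with the same $J$. The complexes $K_J^I$ for $\ce$ and for $\ce^{-1}$ are Verdier dual, by 2.3(a). Since $\Gamma/I$ is projective, so are the two complexes $K_J^\Gamma$. Hence $K_J^\Gamma$ is perverse.

Being pure, it is semisimple. By 1.5(a) we can write $K_J^\Gamma=IC_\Gamma(\ce)\oplus K'$. From 0.3(b), 3.1(a) and 3.2(a) we get $\dim\End(K_J^\Gamma)\le|W_\ce|$. Comparison with 1.5(b) shows that $K'=0$.

\subhead 3.4\endsubhead
We turn to the converse.

(a) {\it If $J\in\cj(\Gamma)$ and $K_J^\Gamma$ is semisimple, then $\dim J=\mu(\Gamma)$.}

Let $I$ be a Borel subgroup containing $J$. The stalk of $K_J^\Gamma[-\dim\Gamma]$ at $1$ is $H_c^*(\Gamma/J,\bbq)$. The variety $\Gamma/J$ is fibred over the projective variety $\Gamma/I$, with fibre the affine space $I_u/J_u$. So the lowest degree in which this stalk is nonzero is $2(\dim I-\dim J)$.

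Let $J_1\in\cj_{\max}(\Gamma)$. By 3.3(a), applied to a Borel subgroup containing $J_1$, we have $K_{J_1}^\Gamma\cong IC_\Gamma(\ce)$. By semisimplicity and 1.5(a), this is a direct summand of $K_J^\Gamma$. Comparing the stalks at $1$ gives $\dim I-\dim J_1\ge\dim I-\dim J$, whence (a).

From (a) and 3.3(a) we also obtain:

(b) {\it $\mu(I)=\mu(\Gamma)$ for every Borel subgroup $I\supset C$.}

\proclaim{Theorem 3.5} Let $\Gamma$ be a connected affine algebraic group over $\kk$ and let $\ce$ be a multiplicative local system on a Cartan subgroup $C$. For $J\in\cj(\Gamma)$ the following are equivalent:

\rom{(i)} $\dim J=\mu(\Gamma)$;

\rom{(ii)} $K_J^\Gamma\cong IC_\Gamma(\ce)$;

\rom{(iii)} the natural map $\pi_!\tilde\ce_J\to\pi_*\tilde\ce_J$ is an isomorphism;

\rom{(iv)} $K_J^\Gamma$ is semisimple.

\noindent When they hold, $\End(K_J^\Gamma)\cong\bbq[W_\ce]$.
\endproclaim

By 3.3, (i) implies (ii). Clearly (ii) implies (iv), which implies (i) by 3.4.

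Assume (i). Then $\pi_*\tilde\ce_J[\dim\Gamma]$ is dual to the complex $K_J^\Gamma$ for $\ce^{-1}$, so it too is isomorphic to $IC_\Gamma(\ce)$. The map in (iii) is an isomorphism over $\Gamma_0$ by 1.5(a), hence everywhere. Conversely, (iii) implies that $K_J^\Gamma$ is pure, hence semisimple. The last assertion is 1.5(b).

\head 4. The complex $L$\endhead

\subhead 4.1\endsubhead
Let $r\ge2$. Let $O$ be a complete discrete valuation ring with maximal ideal $\fp$ and residue field $\kk$. Let $G$ be a split reductive group over $O$, with a split maximal torus $T$, a Borel subgroup $B\supset T$ and root homomorphisms $u_\alpha$. For a point $x$ of the apartment of $T$ we take
$$\Gamma=G_{x,0}/G_{x,(r-1)+},$$
the quotient of the parahoric subgroup by a Moy-Prasad subgroup, regarded as a group over $\kk$ (see \cite{BC, Section 2}). The group $G_r$ of 0.1 is the case $O=\kk[[\epsilon]]$, $x=0$.

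We recall the structure of $\Gamma$. View $\kk$ as a subset of $O$ by Teichm\"uller representatives. Then $S=T(\kk)$ is a maximal torus, with centralizer $C=T_r=T(O/\fp^r)$, and $W$ is the Weyl group of the reductive quotient. Put $m_\alpha=\lceil-\alpha(x)\rceil$, so that $m_\alpha+m_{-\alpha}\in\{0,1\}$. The root subgroups of $\Gamma$ are
$$U_\alpha=u_\alpha(\fp^{m_\alpha}/\fp^{r-m_{-\alpha}}).$$

Take $\lambda$ positive on the positive roots. The group $B_r=T_r\prod_{\alpha>0}U_\alpha$ is subordinate for every $\ce$. We define $L$ by $L[\dim\Gamma]=K_{B_r}^\Gamma$; this agrees with 0.1.

The group $I=B_r\Gamma_u$ is a Borel subgroup. For $\alpha>0$, the centralizer of $S_\alpha=(\ker\alpha|_S)^\circ$ in $I$ is
$$I_\alpha=u_{-\alpha}(\fp^{1-m_\alpha}/\fp^{r-m_\alpha})\,T_r\,U_\alpha.$$
With the usual normalization of $u_{\pm\alpha}$, we have in $I_\alpha$
$$u_\alpha(z)u_{-\alpha}(y)=u_{-\alpha}\Bigl(\frac y{1+yz}\Bigr)\,\alpha^\vee(1+yz)\,u_\alpha\Bigl(\frac z{1+yz}\Bigr).\tag a$$

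Let $c_\alpha$ be the least $c\in[1,r]$ such that $(\alpha^\vee)^*\ce$ is trivial on $(1+\fp^c)/(1+\fp^r)$.

\subhead 4.2\endsubhead
Our aim is the formula
$$\mu(\Gamma)=\dim B_r+\sum_{\alpha>0}(r-c_\alpha).\tag a$$
Fix $\alpha>0$ and write $m=m_\alpha$, $c=c_\alpha$. We first prove that
$$\mu(I_\alpha)=\dim I_\alpha-(c-1)=\dim T_r+\dim U_\alpha+r-c.\tag b$$

By 4.1(a), the subset $u_{-\alpha}(\fp^{c-m}/\fp^{r-m})T_rU_\alpha$ is a subgroup. For elements $g=u_{-\alpha}(y)tu_\alpha(z)$ and $g'=u_{-\alpha}(y')t'u_\alpha(z')$ of it we have
$$d(gg')=d(g)\,\alpha^\vee(1+zy')\,d(g'),\qquad zy'\in\fp^c.$$
So this subgroup is subordinate. This gives the inequality $\ge$ in (b).

Now let $Q\in\cj(I_\alpha)$. Let $\Lambda_\pm$ be the set of valuations of those $z$ for which $u_{\pm\alpha}(z)\in Q-\{1\}$. Filtering by valuation, we get $\dim Q^\pm\le|\Lambda_\pm|$.

Let $m\le i\le m+c-2$. For the group $I_\alpha$ itself, both valuations $i$ (for $\alpha$) and $c-1-i$ (for $-\alpha$) occur. Suppose that $i\in\Lambda_+$ and $c-1-i\in\Lambda_-$, and let $u_\alpha(z)$, $u_{-\alpha}(y)$ be corresponding elements of $Q$. As $S\subset Q$, we have $u_\alpha(tz)\in Q$ for all $t\in\kk$.

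Consider the inverse image of $\ce_Q$ under $t\mapsto u_\alpha(tz)u_{-\alpha}(y)$. It is trivial, by multiplicativity. By 4.1(a), it is also the inverse image of $\ce$ under $t\mapsto\alpha^\vee(1+tyz)$. That is nontrivial, since $yz$ has valuation $c-1$. This contradiction shows that each of the $c-1$ values of $i$ contributes at least $1$ to the codimension of $Q$ in $I_\alpha$. Thus (b) holds.

Choose $J\subset I$ as in 2.4(a). Taking $S'=1$ and using 3.4(b), we have $\dim J=\mu(\Gamma)$. Each nonzero weight of $S$ in $\operatorname{Lie}J$ is trivial on exactly one $S_\alpha$ with $\alpha>0$. Hence
$$\dim J-\dim T_r=\sum_{\alpha>0}(\dim J^{S_\alpha}-\dim T_r)=\sum_{\alpha>0}(\mu(I_\alpha)-\dim T_r).$$
Together with (b), this gives (a).

In particular, $B_r\in\cj_{\max}(\Gamma)$ exactly when all the $c_\alpha$ equal $r$. Theorem 3.5 now yields our main result.

\proclaim{Theorem 4.3} Let $p$ be any prime, let $r\ge2$ and let $\Gamma$ be as in \rom{4.1}, for instance $\Gamma=G_r$. Let $\ce$ be any multiplicative local system on $T_r$.

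\rom{(a)} If $c_\alpha=r$ for all roots $\alpha$, then $L[\dim\Gamma]\cong IC_\Gamma(\ce)$, and its endomorphism algebra is $\bbq[W_\ce]$.

\rom{(b)} If $c_\alpha<r$ for some $\alpha$, then $L[\dim\Gamma]$ is neither semisimple nor an intersection cohomology complex.

\rom{(c)} $L[\dim\Gamma]$ is a simple perverse sheaf if and only if $c_\alpha=r$ for all $\alpha$ and $W_\ce=1$.

\rom{(d)} In all cases $\ce$ extends multiplicatively to a connected solvable subgroup $J\supset T_r$ of dimension $\dim B_r+\sum_{\alpha>0}(r-c_\alpha)$. For every such $J$ we have $K_J^\Gamma\cong IC_\Gamma(\ce)$.
\endproclaim

\subhead 4.4\endsubhead
Let $\Gamma=G_r$ and let $f$ be as in 0.1. The element $\alpha^\vee(1+t\epsilon^{r-1})$ corresponds to $th_\alpha\in\frak t$. So $c_\alpha=r$ if and only if $f(h_\alpha)\ne0$, and we obtain 0.2(a).

In \cite{L3, 1.4} one has $f=\langle A_{r-1},\cdot\rangle$, where the form is nondegenerate and invariant and $A_{r-1}$ has centralizer $T$. For root vectors with $[X_\alpha,X_{-\alpha}]=h_\alpha$ we get $f(h_\alpha)=\alpha(A_{r-1})\langle X_\alpha,X_{-\alpha}\rangle\ne0$. Also $W_\ce=1$. Thus 4.3(c) contains \cite{L3, Theorem 4.7}.

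If all $h_\alpha$ are nonzero, then 0.1(i) holds on a dense open set of forms $f$, and the conjecture recalled in 0.1 is true for $G$. For example, let $G=SL_2$, $p=r=2$ and $f\ne0$. Then $L[6]$ is simple if $\ce|_T$ is nontrivial, and is a sum of two simple perverse sheaves otherwise.

If some $h_\alpha$ is zero, then by 4.3(b) no $\ce$ makes $L[\dim G_r]$ an intersection cohomology complex. The equation $h_\alpha=0$ means that $p$ divides $\alpha^\vee$, and this forces $p=2$ because $\langle\alpha,\alpha^\vee\rangle=2$. It holds for the short roots of $SO_{2n+1}$ in characteristic $2$.

\head 5. The Fourier-Deligne transform for $r\ge5$\endhead

\subhead 5.1\endsubhead
Let $G=GL_2$, with the trace form on $\frak g=\operatorname{Lie}G$. Let $p\ge r\ge5$ and $N=r-1$. As in \cite{L3, 1.2}, the coordinates
$$g=ye^{\epsilon Y_1}\cdots e^{\epsilon^NY_N},\qquad y\in G,\quad Y_j\in\frak g,$$
make $G_r$ into a vector bundle over $G$. Let $\ce$ be the Artin-Schreier local system of the function $(Y_N)_{11}$ on $T_r$. It satisfies the hypotheses of \cite{L3, 1.4}, with $A_N=\operatorname{diag}(1,0)$ and $A_j=0$ for $j<N$.

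Let $\hat L$ be the Fourier-Deligne transform of $L$ along the fibres. By \cite{Ki, Theorem 1}, $L$ is a shift of the complex $K$ of \cite{L3, 1.4}. The expectation in \cite{L3, 1.5} is then that the support of $\hat L$ is a vector bundle of rank $2(r-2)$ over a variety of dimension $4$, and that for even $r$ the complex $\hat L$ is a shifted rank $1$ local system on its support. Both statements are contradicted by:

(a) {\it The support of $\hat L$ has dimension at least $2r+1$, and $\hat L$ has at least two nonzero cohomology sheaves.}

\subhead 5.2\endsubhead
Fix $y=\operatorname{diag}(1,z)$ with $z\notin\{0,1,-1,-1/2\}$. Put $a=1/(1-z)$, so that $a\notin\{0,1,1/2,2/3\}$. An element $g$ above $y$ has exactly two eigenlines. Hence the restriction of $L$ to the fibre $\frak g^N$ has a direct summand $\cl_\Phi$, where $\Phi$ is the coefficient of $\epsilon^N$ in $\log\xi$, and $\xi$ is the eigenvalue of $g$ congruent to $1$.

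Let $b_j=(Y_j)_{12}$ and $b'_j=(Y_j)_{21}$. Write $b=(b_j,b'_j)_{1\le j\le N-1}$, and let $t$ stand for the other coordinates. Give the entries of $Y_j$ weight $j$. Then $\Phi$ is a homogeneous polynomial of weight $N$. By $T$-invariance, each of its monomials has as many factors $b_i$ as factors $b'_j$. Let $\sum Q_{ij}(t)b_ib'_j$ be its part of degree $2$ in $b$.

We compute $Q$ on the line where $(Y_1)_{22}=-\eta$ and the other coordinates $t$ vanish. Put
$$\tau=\eta\epsilon,\quad\phi=\frac{1-e^{-\tau}}\tau,\quad\phi_2=\frac{e^{-\tau}-1+\tau}{\tau^2},\quad P=\frac1{1-ze^{-\tau}}.$$
The coefficients needed below have denominators invertible in $\kk$. Put $x_1=\epsilon\phi b_1$ and $x_j=\epsilon^jb_j$ for $j\ge2$, and define $x'_j$ from $b'_j$ in the same way. Multiplying the matrices, we find that to first order in $b$
$$g_{12}=\sum_ix_i,\qquad g_{21}=zx'_1+ze^{-\tau}\sum_{j\ge2}x'_j,$$
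and that to second order
$$g_{11}=1+\epsilon^2\phi_2b_1b'_1+\sum_{j\ge2}x_jx'_j/2+\sum_{i<j}x_ix'_j,\qquad\log\xi=g_{11}-1+Pg_{12}g_{21}.$$
Thus $Q_{ij}$ is the coefficient of $\epsilon^{N-i-j}$ in $F_{ij}$, where
$$F_{11}=\phi_2+z\phi^2P,\qquad F_{1j}=\phi P,\qquad F_{j1}=z\phi P\qquad(j\ge2),$$
and where, for $i,j\ge2$, $F_{ij}$ is $P$, $P-1/2$ or $P-1$ according as $i<j$, $i=j$ or $i>j$. We have
$$\align P&=a-a(a-1)\tau+a(a-1)(a-1/2)\tau^2+\cdots,\\
\phi P&=a-a(a-1/2)\tau+a(a^2-a+1/6)\tau^2+\cdots,\endalign$$
and the coefficient of $\tau^2$ in $F_{11}$ is $(a-1/2)(a^2-a+1/12)$.

The matrix $M_{ik}=Q_{i,N-k}$ is upper triangular, with diagonal entries among $a$, $a-1/2$, $a-1$. The $(1,3)$ entry of its inverse is $(M_{12}M_{23}-M_{13}M_{22})/(M_{11}M_{22}M_{33})$. By the expansions above, the numerator equals
$$-(a-1/2)^2\eta^2/12\quad\text{if }N=4,\qquad a^2(2-3a)\eta^2/6\quad\text{if }N\ge5.$$
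In both cases it is a nonzero multiple of $\eta^2$. Hence:

(a) {\it $Q(t)^{-1}$ is not an affine linear function of $t$.}

\subhead 5.3\endsubhead
We first take the transform of $\cl_\Phi$ in the variables $b$. Let $\nu=(\nu_j,\nu'_j)$ be the dual variables, of weight $N-j$. Let
$$\Phi'=\Phi+\sum_j(b_j\nu_j+b'_j\nu'_j).$$
We use the following rule \cite{L3, 1.3}: integrating $\cl_F$ along variables in which $F$ is affine linear amounts, up to shift, to restricting to the locus where the linear part vanishes.

By homogeneity, $\Phi'$ is affine linear in the set of variables $b_j,b'_j$ with $j>N/2$. The coefficients of $b_j$ and $b'_j$ are $\nu_j+(a-1)b'_{N-j}$ and $\nu'_j+ab_{N-j}$, plus polynomials in the entries of $Y_1,\dots,Y_{N-j-1}$. Their vanishing determines successively the $b_i,b'_i$ with $i<N/2$, as polynomials in $t,\nu$.

If $N=2m$, what remains is $(a-1/2)b_mb'_m$ plus an affine linear function of $b_m,b'_m$. Integrating along $b_m$ then determines $b'_m$.

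So the partial transform is a shift of $\cl_\Psi$, where $\Psi(t,\nu)$ is the value of $\Phi'$ at its unique critical point in $b$. The polynomial $\Psi$ is homogeneous of weight $N$, so it has degree less than $p$. Its part of degree $2$ in $\nu$ is $-\sum\nu'_j(Q(t)^{-1})_{ji}\nu_i$. By 5.2(a), for general $\nu$ the polynomial $\Psi(\cdot,\nu)$ has degree between $2$ and $p-1$.

Now take the transform in $t$. For general $\nu$, the local system $\cl_{\Psi(\cdot,\nu)+\ell}$ is nontrivial for every linear form $\ell$. By 0.3(a), the transform of $\cl_{\Psi(\cdot,\nu)}$ is therefore a shifted simple perverse sheaf whose support is not a point. It follows that the support of $\hat L$ above $y$ has dimension at least $2(N-1)+1=2r-3$. The same holds above the conjugates of scalar multiples of $y$, and as $z$ varies these form a dense open subset of $G$. This gives the first assertion of 5.1(a).

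Let $e$ be the number of coordinates $t$. For general $\nu$, the groups $H_c^i(\kk^e,\cl_{\Psi(\cdot,\nu)+\ell})$ vanish for $i=2e$, so one of them is nonzero with $i<2e$. For $\nu=0$ the critical point is $b=0$ and $\Psi(t,0)=(Y_N)_{11}$ is linear, so one of these groups is nonzero with $i=2e$. This gives the second assertion of 5.1(a).

\widestnumber\key{CMO}
\Refs
\ref\key BBD\by A. Beilinson, J. Bernstein and P. Deligne\paper Faisceaux pervers\jour Ast\'erisque\vol100\yr1982\endref
\ref\key BC\by R. Bezrukavnikov and C. Chan\paper Generic character sheaves on parahoric subgroups\jour arXiv:2401.07189\endref
\ref\key B\by A. Borel\book Linear algebraic groups\bookinfo second edition\publ Springer\yr1991\endref
\ref\key Bo\by M. Boyarchenko\paper Characters of unipotent groups over finite fields\jour Selecta Math.\vol16\yr2010\endref
\ref\key BD\by M. Boyarchenko and V. Drinfeld\paper Character sheaves on unipotent groups in positive characteristic: foundations\jour Selecta Math.\vol20\yr2014\endref
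\ref\key CGP\by B. Conrad, O. Gabber and G. Prasad\book Pseudo-reductive groups\bookinfo second edition\publ Cambridge Univ. Press\yr2015\endref
\ref\key CMO\by T. Crisp, E. Meir and U. Onn\paper Principal series for general linear groups over finite commutative rings\jour arXiv:1704.05575\endref
\ref\key De\by T. Deshpande\paper Character sheaves on neutrally solvable groups\jour arXiv:1604.05458\endref
\ref\key INY\by A. B. Ivanov, S. Nie and Z. Yu\paper An alternative construction of character sheaves on parahoric subgroups\jour arXiv:2509.18442\endref
\ref\key Ka\by N. M. Katz\book Moments, monodromy, and perversity: a Diophantine perspective\bookinfo Ann. of Math. Studies 159\publ Princeton Univ. Press\yr2005\endref
\ref\key Ki\by D. Kim\paper A comparison of two complexes\jour arXiv:1603.03845\endref
\ref\key La\by G. Laumon\paper Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil\jour Publ. Math. IH\'ES\vol65\yr1987\endref
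\ref\key L1\by G. Lusztig\paper Green polynomials and singularities of unipotent classes\jour Adv. Math.\vol42\yr1981\pages169--178\endref
\ref\key L2\by G. Lusztig\paper Character sheaves and generalizations\inbook The unity of mathematics\bookinfo Progr. Math. 244\publ Birkh\"auser\yr2006\endref
\ref\key L3\by G. Lusztig\paper Generic character sheaves on groups over $\kk[\epsilon]/(\epsilon^r)$\jour arXiv:1508.05015\endref
\ref\key Ro\by A. Roche\paper Types and Hecke algebras for principal series representations of split reductive $p$-adic groups\jour Ann. Sci. \'Ecole Norm. Sup.\vol31\yr1998\endref
\endRefs
\enddocument
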